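\documentclass[a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\D}{\mathbb D}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\C}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\res}{\mathrm{res}}
\newcommand{\non}{\mathrm{non}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Complete splitting by one spherical hole]{On the complete splitting of Dirichlet eigenvalues\\ by one spherical hole}
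\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that one spherical hole generically removes every multiplicity from the Dirichlet spectrum of a bounded domain of $\R^3$, provided the boundary has a smooth non-umbilic point. If the center lies outside a set of Hausdorff dimension at most two, each eigenvalue, whatever its multiplicity, splits into simple ones for small radii, and the whole spectrum is simple for all but countably many radii. Hence, among smooth domains with connected boundary, the ball is the only one whose spectrum cannot be made simple by removing a ball. For this class of domains, this answers a question of Abatangelo, Grossi and Li. The proof continues the eigenvalues to holes with complex center and radius, for which a resonance amplifies the curvature of the boundary.
\end{abstract}

\maketitle

\section{Introduction}

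\noindent
Multiple eigenvalues of the Laplacian are expected to disappear under perturbation unless a symmetry protects them. When the perturbation ranges over an infinite-dimensional family, this goes back to Micheletti \cite{Mic}, Albert \cite{Alb} and Uhlenbeck \cite{Uhl}; see \cite{Dab} for localized deformations of the boundary. With finitely many parameters the transversality arguments of those papers are unavailable. Hillairet and Judge have treated polygons, triangles and ellipses by other means \cite{HJ1,HJ2,HJ3}.

The removal of a ball is a basic perturbation of this second kind. Its first-order effect on Dirichlet eigenvalues is governed by capacities \cite{Cou,AFHL}. Flucher \cite{Flu} showed that, for a generic center, one branch separates from a multiple eigenvalue. Felli, Liverani and Ognibene \cite{FLO} recover this fact and prove that a generic spherical hole also lowers the multiplicity of Neumann eigenvalues. A fractional counterpart is given in \cite{FRS}. These results give simplicity only for double eigenvalues.

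The remaining Dirichlet branches were studied by Abatangelo, L\'ena and Musolino \cite{ALM1,ALM2,ALM3} and by Abatangelo, Grossi and Li \cite{AGL}. Their rates are determined by the vanishing orders of the eigenfunctions at the center. Their leading coefficients are the eigenvalues of certain matrices, so the branches are simple if those matrices have simple spectrum. In \cite{AGL} the authors ask whether moving the hole makes all eigenvalues simple. They note that this fails when the domain is a ball in $\R^3$, because an axis of rotation always survives, and they raise the problem of determining the domains for which it holds.

We solve this problem for all smooth bounded domains of $\R^3$ that are not bounded exclusively by round spheres.

\subsection{Main Results}
Let $\Omega\subset\R^3$ be bounded, open and connected. We denote by $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$ its Dirichlet eigenvalues, repeated according to multiplicity, and we set
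\[
\Omega^x_\e:=\Omega\setminus\overline{B_\e(x)},\qquad x\in\Omega,\quad 0<\e<\dist(x,\partial\Omega).
\]
Our only assumption is local.
\begin{itemize}
\item[(H)] Near some point of $\partial\Omega$, the boundary is a $C^\infty$ surface with $\Omega$ on one side, and the two principal curvatures at that point are different.
\end{itemize}
Fix an eigenvalue $\lambda$ of multiplicity $m$, say $\lambda=\lambda_n(\Omega)=\dots=\lambda_{n+m-1}(\Omega)$.

\begin{theorem}\label{t:split}
Assume \textup{(H)}. There is a relatively closed set $\Gamma_\lambda\subset\Omega$, of Hausdorff dimension at most $2$, with the following property. For every $x\in\Omega\setminus\Gamma_\lambda$ there is $\e_{\rm s}>0$ such that, for all $\e\in(0,\e_{\rm s})$,
\begin{equation}\label{e:simple}
\lambda_n(\Omega_\e^x)<\lambda_{n+1}(\Omega_\e^x)<\dots<\lambda_{n+m-1}(\Omega_\e^x).
\end{equation}
\end{theorem}

The next statement concerns all eigenvalues at once, and holes that need not be small.

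\begin{theorem}\label{t:all}
Assume \textup{(H)}. There is a set $\Gamma\subset\Omega$, of Hausdorff dimension at most $2$, such that for every $x\in\Omega\setminus\Gamma$ and all but countably many $\e\in(0,\dist(x,\partial\Omega))$, every Dirichlet eigenvalue of $\Omega^x_\e$ is simple.
\end{theorem}

\begin{corollary}\label{c:ball}
Let $\Omega\subset\R^3$ be a bounded $C^\infty$ domain with connected boundary. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\Omega$ is not a ball;
\item[\rm(ii)] $\Omega^x_\e$ has simple spectrum for almost every $(x,\e)$;
\item[\rm(iii)] $\Omega^x_\e$ has simple spectrum for at least one $(x,\e)$.
\end{enumerate}
\end{corollary}

A smooth domain violates (H) only if every component of its boundary is a round sphere. Simplicity fails for balls and concentric shells. We do not settle the other domains bounded by spheres, nor do we treat Neumann conditions or other dimensions.

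\subsection{Strategy of Proof}
As in \cite{HJ1,HJ2}, analyticity reduces the problem to finding one good member of the family.

\begin{proposition}\label{p:one}
Assume \textup{(H)}. There are pairs $(x,\e)$, with $\e$ arbitrarily small, for which \eqref{e:simple} holds.
\end{proposition}

We place the hole near the point given by (H). At leading order a small hole sees only the tangent plane, which is symmetric about the normal. The curvature enters as a correction, and there it competes with the unknown higher Taylor coefficients of the eigenfunctions. We make the curvature dominant by leaving the real parameter space.

In bispherical coordinates $(s,\sigma)\in\R\times\Sp$ the tangent plane is $\{s=0\}$ and the hole is $\{s>\eta\}$. A round trip between them multiplies spherical harmonics of degree $j$ by $e^{-(2j+1)\eta}$. We continue to $\eta=2\delta+\ii\theta$, where $\delta$ is tiny and $e^{2\ii\theta}$ is a primitive $b$-th root of unity, with $b$ large. The reflected fields are then almost undamped, and they refocus every $b$ round trips. The effect of the curvature adds up over these $b$ trips, while the competing effects do not. As a result, the eigenvalue shifts are governed by the Gram matrix of some polynomials for an explicit anisotropic weight on $\R^2$. Continuing once more, to an extreme anisotropy, we see that this matrix separates the branches whatever the polynomials are.

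The continuation is a form of exterior complex scaling \cite{AC,Sim}, and the accumulation of curvature resembles Weinstein's averaging on the sphere \cite{Wei}. The finite-dimensional reduction is a non-self-adjoint relative of the lemma on small eigenvalues \cite{CdV} used in \cite{FLO}. The grading by vanishing order, and the resulting elimination of lower orders, follow \cite{ALM1,ALM3}.

\subsection{Notation}
\begin{itemize}
\item Points of $\R^3$ are $x=(y,z)\in\R^2\times\R$. We write $e_\omega=(\cos\omega,\sin\omega)$, and $\fint\dd\omega$ is the mean over $[0,2\pi]$.
\item Points of $\Sp$ are $\sigma=(\sin\vartheta\,e_\varphi,\cos\vartheta)$, and $Z_\omega=Z_\omega(\sigma):=\cos\vartheta+\ii\sin\vartheta\cos(\varphi-\omega)$. Thus $|Z_\omega|\le1$, and $Z_\omega^j$ is a spherical harmonic of degree $j$.
\item $\D\subset\mathbb C$ is an open disc centered at $\lambda$ whose closure contains neither $0$ nor another eigenvalue of $\Omega$.
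\item Constants implicit in $\lesssim$ and $O(\cdot)$ do not depend on the small parameter $\rho$ introduced below, nor on the summation indices $\ell$ and $r$.
\end{itemize}

\subsection*{Outline of the paper}
Section \ref{s:pre} introduces the model matrix and the complex holes. Section \ref{s:asy} computes the eigenvalues for a resonant complex hole. Section \ref{s:split} returns to real holes and proves the results above.

\section{Preliminaries}\label{s:pre}

\subsection{The model matrix}
We choose coordinates so that the point in (H) is the origin and, near it,
\[
\Omega=\{z>g(y)\},\qquad g(y)=\tfrac12(\kappa_1y_1^2+\kappa_2y_2^2)+O(|y|^3),\qquad \kappa_1\ne\kappa_2,\quad|\kappa_1|\ge|\kappa_2|.
\]
We put $\kappa(\omega)=\kappa_1\cos^2\omega+\kappa_2\sin^2\omega$.

Eigenfunctions are smooth up to the boundary near $0$, and they vanish to finite order at $0$. Indeed, after odd reflection in boundary normal coordinates they solve an elliptic equation with Lipschitz leading coefficients, which has the strong unique continuation property \cite{GL}. Filtering the eigenspace of $\lambda$ by the order of vanishing, we obtain a real orthonormal basis $u_1,\dots,u_m$ with
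\[
u_i=P_i+O(|x|^{k_i+1}),\qquad 1\le k_i\le K:=\max_jk_j,
\]
where the $P_i$ are linearly independent and $P_i$ is a homogeneous polynomial of degree $k_i$. Each $P_i$ is harmonic and vanishes on $\{z=0\}$, so it is odd in $z$.

For a homogeneous harmonic polynomial $P$ of degree $l$, let $\widehat P(\omega)=P(-\ii e_\omega,1)/(2l-1)!!$. Applying $P(\partial)$ to the identity $|x|^{-1}=\fint(z-\ii y\cdot e_\omega)^{-1}\dd\omega$ gives the classical formula (see \cite{Hob})
\begin{equation}\label{e:hob}
\frac{P(x)}{|x|^{2l+1}}=l!\fint\frac{\widehat P(\omega)}{(z-\ii y\cdot e_\omega)^{l+1}}\dd\omega,\qquad z>0 .
\end{equation}
In particular $P\mapsto\widehat P$ is injective in each degree. Since $P_i$ is real and odd in $z$, there is a real homogeneous polynomial $Q_i$ on $\R^2$, of degree $k_i-1$, with $\widehat P_i(\omega)=Q_i(e_\omega)$ for odd $k_i$ and $\widehat P_i(\omega)=\ii Q_i(e_\omega)$ for even $k_i$. The $Q_i$ are linearly independent.

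Let $I\ni0$ be the interval of those $\rho\in\R$ for which $\rho\kappa(\omega)<4$ for all $\omega$. For $\rho\in I$ we define
\[
M_{ij}(\rho):=2\int_{\R^2}\frac{Q_i(\xi)Q_j(\xi)\,|\xi|}{e^{\Theta_\rho(\xi)}-1}\dd\xi,\qquad
\Theta_\rho(\xi):=2|\xi|-\rho\,\frac{\kappa_1\xi_1^2+\kappa_2\xi_2^2}{2|\xi|}.
\]
In polar coordinates, with $p=k_i+k_j$,
\begin{equation}\label{e:M}
M_{ij}(\rho)=4\pi\,p!\sum_{r\ge1}r^{-p-1}\fint\frac{\widehat P_i(\omega)\widehat P_j(\omega+\pi)}{(2-\rho\kappa(\omega)/2)^{p+1}}\dd\omega ;
\end{equation}
both sides vanish when $p$ is odd. The matrix $M(\rho)$ is positive definite and analytic on $I$. For $k\in\{k_1,\dots,k_m\}$, let $M^k(\rho)$ be the Schur complement of the block $\{k_i<k\}$ in the block $\{k_i\le k\}$. Its quadratic form at $(c_i)_{k_i=k}$ is the minimum of $\sum_{k_i,k_j\le k}M_{ij}c_ic_j$ over the remaining coefficients.

\begin{lemma}\label{l:model}
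There are $c>0$ and $A\ge1$ such that, for all small $\rho>0$ and every $k$, the eigenvalues of $M^k(\rho)$ are simple, lie in $[c,1/c]$, and are at least $c\rho^A$ apart.
\end{lemma}

\begin{proof}
By analyticity it suffices to find one $\rho\in I$ for which $M^k(\rho)$ has simple spectrum. Take $\rho=4(1-h)/\kappa_1$ with $h>0$ small. Then
\[
\Theta_\rho=2(h\xi_1^2+c_h\xi_2^2)/|\xi|,\qquad c_h=1-(1-h)\kappa_2/\kappa_1,
\]
and $c_0>0$, so $\rho\in I$. The substitution $\xi=(v_1/h,v_2/\sqrt h)$ turns the measure defining $M$ into $2h^{-5/2}$ times
\[
\frac{(v_1^2+hv_2^2)^{1/2}\dd v}{\exp\big(2(v_1^2+c_hv_2^2)(v_1^2+hv_2^2)^{-1/2}\big)-1}.
\]
This density is dominated by $|v|/(e^{c|v|}-1)$, and it has an almost everywhere positive limit as $h\to0$. Hence the squared norm of a polynomial $\sum q_\alpha\xi^\alpha$ of degree less than $K$ is comparable, uniformly in $h$, to
\[
h^{-5/2}\sum_\alpha q_\alpha^2\,h^{-2\alpha_1-\alpha_2}.
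\]
For this last norm, homogeneous polynomials of different degrees are orthogonal. Therefore the form of $M^k$ is comparable to $h^{-3/2-k}\sum_\alpha q_\alpha^2h^{-\alpha_1}$ on $\operatorname{span}\{Q_i:k_i=k\}$.

This space has a basis whose elements have pairwise different degrees $d_1,d_2,\dots$ in $\xi_1$. By the min--max principle, the eigenvalues of $M^k$ are comparable to the numbers $h^{-3/2-k-d_j}$. They are therefore distinct for small $h$.
\end{proof}

\subsection{Parameters and coordinates}
From now on $\rho>0$ is small, and $b$ is the least integer larger than $\rho^{-3Am-1}$ with $b\equiv1\pmod4$. We set
\[
\delta=b^{-40K-100},\quad a=\rho\delta,\quad R=\frac\rho b,\quad\theta=\frac{\pi(b-1)}{2b},\quad L=\log\Big(1+\frac\theta\delta\Big).
\]
Then $e^{2\ii\theta}$ is a primitive $b$-th root of unity, $2b\theta\in4\pi\mathbb Z$, and $L\lesssim|\log\rho|$. Moreover
\begin{equation}\label{e:negl}
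b^{2K+5}\delta^{1/4}\le\delta^{1/5}\le R^{2K+2}.
\end{equation}
We call a quantity \emph{negligible} if it is $O(\delta^{1/5})$.

Bispherical coordinates are defined by
\[
x=X(s,\sigma):=J\,(\sin\vartheta\,e_\varphi,\sinh s),\qquad J:=\frac a{\cosh s-\cos\vartheta}.
\]
The map $X$ is conformal from the cylinder $\R\times\Sp$, minus a point, to $\R^3\setminus\{(0,0,\pm a)\}$. Its conformal factor is $J$, and
\begin{equation}\label{e:bis}
|x|^2+a^2=2aJ\cosh s,\qquad \tanh s=\frac{2az}{|x|^2+a^2}.
\end{equation}
For $\eta>0$, the set $\{s>\eta\}$ corresponds to the ball $B^\eta$ with center $(0,0,a\coth\eta)$ and radius $a/\sinh\eta$. With $\mathcal L:=-\partial_s^2-\Delta_{\Sp}+\frac14$ and $U=J^{1/2}u$, one has $\mathcal LU=-J^{5/2}\Delta u$. For $u\in H^1_0(\Omega)$,
\[
\int|\nabla u|^2\dd x=\int\big(|\nabla U|^2+\tfrac14|U|^2\big)\dd s\dd\sigma,\qquad\int|u|^2\dd x=\int J^2|U|^2\dd s\dd\sigma .
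\]
Let $\mathcal O=X^{-1}(\Omega)$. For large $C$ we have $\{z>C|x|^2\}\subset\Omega\subset\{z>-C|x|^2\}$. So \eqref{e:bis} gives, with a new constant,
\[
\{s>Ca\}\subset\mathcal O\subset\{s>-Ca\}.
\]
The balls $B^{\delta/2}\supset B^\delta$ are contained in $\Omega$, within distance $O(\rho)$ of the origin.

\subsection{Complex holes}
Let $\C=\{(\tau,\sigma):\tau<\theta,\ (\delta+\tau,\sigma)\in\mathcal O\}$. It consists of $\C_0=\C\cap\{\tau\le0\}$ and $\C_1=(0,\theta)\times\Sp$, and it ends at $\Sigma=\{\theta\}\times\Sp$. For $\zeta\in\mathbb C$ we regard $s$ as the following function on $\C$:
\[
s=\delta+\tau\ \text{ on }\C_0,\qquad s=\delta+\int_0^\tau w+\zeta\tau\ \text{ on }\C_1,\qquad w(\tau):=\frac{\delta}{L(\tau+\delta)} .
\]
On $\Sigma$ we have $s=\eta:=2\delta+\zeta\theta$. Writing $s'=\mathrm ds/\mathrm d\tau$, $\mathrm ds=s'\,\mathrm d\tau$ and $\partial_s=(s')^{-1}\partial_\tau$, we define the complex bilinear forms
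\[
\fe(U,W)=\int_\C\big(\partial_sU\partial_sW+\nabla_\sigma U\cdot\nabla_\sigma W+\tfrac14UW\big)\dd s\dd\sigma,\qquad
\fm(U,W)=\int_\C J^2UW\dd s\dd\sigma,
\]
and $\fq_\mu=\fe-\mu\fm$. Let $\HH=H^1_0(\C)$, and let $\HH_*\supset\HH$ be the space obtained by dropping the boundary condition on $\Sigma$. We call $\mu$ a \emph{$\zeta$-eigenvalue} if $\fq_\mu$ has a nontrivial kernel on $\HH$. For real $\zeta$ near $0$, the $\zeta$-eigenvalues are the Dirichlet eigenvalues of $\Omega\setminus\overline{B^\eta}$.

For $\zeta=\ii t$ with $t\in[0,1]$ we use the norms
\begin{align*}
\|U\|_\fe^2&:=\re\fe(U,\overline U)=\int_\C\big(|\partial_sU|^2+|\nabla_\sigma U|^2+\tfrac14|U|^2\big)\dd(\re s)\dd\sigma,\\
\|U\|_\fm^2&:=\int_\C|J|^2|U|^2\,|\mathrm ds|\dd\sigma .
\end{align*}
Since $\cosh s-\cos\vartheta=2\sinh\frac{s+\ii\vartheta}2\sinh\frac{s-\ii\vartheta}2$, on $\C_1$ we have
\begin{equation}\label{e:J}
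|J|\lesssim\frac a{(\delta+t\tau+\vartheta)(\delta+|t\tau-\vartheta|)},\qquad|X|\lesssim\rho .
\end{equation}
For $t=1$ and $p=2,3$ this gives $\int_{\Sp}|J|^p\dd\sigma\lesssim a^p\delta^{1-p}(\delta+\tau)^{1-p}$. Also $\int_{\C_0}J^2\dd s\dd\sigma\lesssim\int_\Omega a|x|^{-2}\dd x$ by \eqref{e:bis}. Hence, for $t=1$,
\begin{equation}\label{e:vol}
\int_\C|J|^2\,|\mathrm ds|\dd\sigma\lesssim a,\qquad\int_{\C_1}|J|^3\,|\mathrm ds|\dd\sigma\lesssim\rho^3 .
\end{equation}

\begin{lemma}\label{l:mass}
Let $\zeta=\ii t$ with $t\in[0,1]$, and let $U\in\HH_*$. The function $J^{-1/2}U$ on $\Omega\setminus B^\delta$ has an extension $\widetilde U\in H^1_0(\Omega)$ with $\|\nabla\widetilde U\|_{L^2}^2\le2\|U\|^2_\fe$. Moreover, uniformly in $t$,
\[
\int_{\C_1}|J|^2|U|^2\,|\mathrm ds|\dd\sigma\lesssim\rho^2L^{3/2}\|U\|_\fe^2 .
\]
In particular $\|U\|_\fm\lesssim\|U\|_\fe$.
\end{lemma}

\begin{proof}
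The extension is obtained by reflecting $U|_{\C_0}$ evenly across $\{s=\delta\}$.

Now let $\|U\|_\fe=1$, let $\|\cdot\|$ be the norm of $L^2(\Sp)$, and put $\varrho=\delta+t\tau$. Since $U$ vanishes for $s<-\delta$, we have $\|U(0)\|^2\le2\delta$. By the Cauchy--Schwarz inequality and $|s'|^2=w^2+t^2$,
\[
\|U(\tau)\|\le\|U(0)\|+\Big(\int_0^\tau\frac{|s'|^2}w\Big)^{1/2}\lesssim(L/\delta)^{1/2}\varrho .
\]
The integral of $|U|^2$ over any circle of $\Sp$ is $\lesssim\|U\|\|U\|_{H^1(\Sp)}$, by the trace inequality. So \eqref{e:J} gives
\[
\int_{\Sp}|J|^2|U|^2\dd\sigma\lesssim a^2\delta^{-1}\varrho^{-2}\|U\|\|U\|_{H^1(\Sp)}.
\]
Since $\int_0^\theta w\|U\|_{H^1(\Sp)}^2\dd\tau\le4$, the integral in the statement is at most a constant times
\[
a^2\delta^{-3/2}L^{1/2}\Big(\int_0^\theta\frac{|s'|^2}{\varrho^2w}\dd\tau\Big)^{1/2}.
\]
Finally,
\[
\int_0^\theta\frac{|s'|^2}{\varrho^2w}\dd\tau\le\frac1\delta+\frac L\delta\int_0^\theta\frac t\varrho\dd\tau\lesssim\frac{L^2}\delta.\qedhere
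\]
\end{proof}

\begin{lemma}\label{l:circle}
For small $\rho$ and all $\zeta$ in the segment $[0,\ii]$, there is no $\zeta$-eigenvalue on $\partial\D$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence $\rho\to0$, with $\mu\to\mu_0\in\partial\D$ and with $W$ in the kernel of $\fq_\mu$, $\|W\|_\fe=1$. Along a subsequence, $\widetilde W\to v$ weakly in $H^1_0(\Omega)$ and strongly in $L^2(\Omega)$.

The ball $B^\delta$ shrinks to a boundary point. So for each $f\in C_c^\infty(\Omega)$ we may eventually test with $J^{1/2}f$, and we find $-\Delta v=\mu_0v$. Thus $v=0$, and $\|W\|_\fm\to0$ by Lemma \ref{l:mass}. Testing with $\overline W$ gives $1\le|\mu|\|W\|_\fm^2\to0$, a contradiction.
\end{proof}

We shall also need bounds for the integrals
\[
\I_p(t,\alpha)(\sigma):=\fint\big(t+|e^{\ii\alpha}-Z_\omega|\big)^{-p}\dd\omega,\qquad t>0,\quad\alpha\in\R,\quad p>1 .
\]

\begin{lemma}\label{l:int}
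With constants depending only on $p$:
\begin{enumerate}
\item[\rm(a)] $\|\I_p\|_{L^2(\Sp)}\lesssim t^{3/4-p}$;
\item[\rm(b)] if $|\sin\alpha|\ge1/b$, then $\|\I_p\|_{L^2(\Sp)}\lesssim b\,t^{1-p}$;
\item[\rm(c)] if $\alpha\in2\pi\mathbb Z$, then $\I_p\lesssim t^{1-p}/(t+\vartheta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $Z_\omega$ pushes $\mathrm d\sigma$ forward to the density $2(1-|Z|^2)^{-1/2}$ on the unit disc. So $\{|e^{\ii\alpha}-Z_\omega|<r\}$ has area $\lesssim r^{3/2}$, and we apply Minkowski's inequality in $\omega$.

(b) Put $d=|e^{\ii\alpha}-Z_\omega|$. Since $1-|Z_\omega|^2=\sin^2\vartheta\sin^2(\varphi-\omega)$ and $|\im Z_\omega|\le\sin\vartheta$, we have
\begin{equation}\label{e:near}
d<\frac1{2b}\quad\Longrightarrow\quad\sin\vartheta\ge\frac1{2b}\quad\text{and}\quad\sin^2(\varphi-\omega)\le8b^2d .
\end{equation}
Hence in all cases $d\gtrsim|\cos\vartheta-\cos\alpha|+b^{-2}\sin^2(\varphi-\omega)$. Integrating in $\omega$ gives $\I_p\lesssim b(t+|\cos\vartheta-\cos\alpha|)^{1/2-p}$, which implies (b).

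(c) Use $|1-Z_\omega|\ge\sin\vartheta\,|\cos(\varphi-\omega)|$ for $\vartheta\le\pi/2$, and $|1-Z_\omega|\ge1$ otherwise.
\end{proof}

\section{Asymptotics of multiple eigenvalues for a resonant hole}\label{s:asy}

\noindent
In this section $\zeta=\ii$, so that $\eta=2\delta+\ii\theta$. Our goal is the following.

\begin{proposition}\label{p:complex}
For small $\rho$, the disc $\D$ contains $m$ distinct $\ii$-eigenvalues.
\end{proposition}

We construct approximate eigenfunctions $\Psi_i-V_i$. The term $\Psi_i$ continues $u_i$ to $\C$, and $V_i$ corrects the boundary values on $\Sigma$.

\subsection{Continuation of the eigenfunctions}
Let $\psi_i$ be the Taylor polynomial of $u_i$ at $0$, of degree $N\ge K$. Let $\chi$ be a smooth function of $\re s/\delta$ which is $0$ for $\re s\le\delta/2$ and $1$ for $\re s\ge3\delta/4$. We define
\[
\Psi_i:=J^{1/2}\big((1-\chi)u_i(X)+\chi\,\psi_i(X)\big)\in\HH_* .
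\]
This makes sense because $J^{1/2}$ and $X$ are holomorphic in $s$ on the half-strip $\{\re s>0,\ |\im s|<\pi\}$.

\begin{lemma}\label{l:Psi}
We can fix $N$, independent of $\rho$, such that $\|\Psi_i\|_\fe\lesssim\delta^{-4}$, $\|\Psi_i\|_\fm\lesssim1$, $\fm(\Psi_i,\Psi_j)=\mathrm{Id}_{ij}+O(\delta)$, and
\begin{equation}\label{e:green}
\fq_\lambda(\Psi_i,W)=\int_\Sigma W\partial_s\Psi_i\dd\sigma+O(\delta^5)\|W\|_\fe\qquad\text{for all }W\in\HH_* .
\end{equation}
\end{lemma}

\begin{proof}
Where $\re s\ge\delta/2$ we have $|X|\lesssim\rho$ and $|\cosh s-\cos\vartheta|\gtrsim\delta^2$. There $J$, $X$ and their derivatives are bounded by powers of $1/\delta$ that do not depend on $N$, and $|\Psi_i|+|\nabla\Psi_i|\lesssim\delta^{-4}$. This gives the first bound. The second follows from \eqref{e:vol}.

The function $u_i-\psi_i$, its gradient, and the polynomial $(\Delta+\lambda)\psi_i$ are $O(|x|^{N-1})$. Hence $(\mathcal L-\lambda J^2)\Psi_i$ vanishes for $\re s<\delta/2$ and is $O(\rho^{N-1}\delta^{-C})$ elsewhere, with $C$ independent of $N$. We also have $\|W\|_{L^2(\C)}\lesssim\delta^{-1}\|W\|_\fe$, and $\delta$ is comparable to a fixed power of $\rho$. So \eqref{e:green} holds for large $N$.

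For real $\eta>\delta$,
\[
\int_\delta^\eta\!\!\int_{\Sp}J^3\psi_i\psi_j\dd\sigma\dd s=\int_{B^\delta}\psi_i\psi_j\dd x-\int_{B^\eta}\psi_i\psi_j\dd x .
\]
The last integral is a polynomial in $z_c=a\coth\eta$ and $\e=a/\sinh\eta$, divisible by $\e^3$. The identity extends holomorphically to our complex $\eta$, for which $|z_c|+|\e|\lesssim a$. Therefore $\fm(\Psi_i,\Psi_j)=\int_\Omega u_iu_j+O(\rho^N+a^3)$.
\end{proof}

Let $\HH':=\{W\in\HH:\fm(\Psi_i,W)=0\text{ for all }i\}$.

\begin{lemma}\label{l:inv}
For small $\rho$ and $\mu\in\overline\D$, the form $\fq_\mu$ defines an isomorphism from $(\HH',\|\cdot\|_\fe)$ onto its dual. Its inverse is bounded uniformly in $\rho$ and $\mu$.
\end{lemma}

\begin{proof}
The form is symmetric, so it suffices to prove a uniform lower bound. Suppose that, along a sequence $\rho\to0$ and $\mu\to\mu_0$, there are $W\in\HH'$ with $\|W\|_\fe=1$ such that $\fq_\mu(W,\cdot)$ has norm $o(1)$ on $\HH'$.

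Choose $f_j\in C_c^\infty(\Omega)$ with $\int u_if_j=\mathrm{Id}_{ij}$. For $W'\in\HH$, the function $W'-\sum_j\fm(\Psi_j,W')J^{1/2}f_j$ belongs to $\HH'$ and has norm $\lesssim\|W'\|_\fe$. Hence
\[
\fq_\mu(W,W')=\sum_jc_j\,\fm(\Psi_j,W')+o(1)\|W'\|_\fe,\qquad c_j=\fq_\mu(W,J^{1/2}f_j)=O(1).
\]
As in Lemma \ref{l:circle}, along a subsequence $c_j\to c_j^0$ and $\widetilde W\to v$, with $-\Delta v-\mu_0v=\sum_jc_j^0u_j$. By \eqref{e:vol}, $\fm(\Psi_j,W)=\int_\Omega u_j\widetilde W+o(1)$, so $v$ is orthogonal to every $u_j$. It follows that all $c^0_j$ vanish, and then that $v=0$. Thus $\|W\|_\fm\to0$, and the choice $W'=\overline W$ gives a contradiction.
\end{proof}

Next we express the values of $\Psi_i$ on $\Sigma$ through the kernels
\[
G_l(s,Z):=\frac{l!\,e^{-s/2}}{(1-e^{-s}Z)^{l+1}}=\sum_{j\ge0}(j+1)\cdots(j+l)\,e^{-(j+\frac12)s}Z^j,\qquad\re s>0 .
\]
The series shows that $G_l(t\pm s,Z_\omega)$ is annihilated by $\mathcal L$ for every constant $t$.

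\begin{lemma}\label{l:data}
There are functions
\[
H_i(s,\sigma)=\fint F_i(s,Z_\omega,\omega)\dd\omega,\qquad F_i(s,Z,\omega)=\sum_{l=0}^Nf_{il}(\omega)G_l(s,Z),
\]
such that $H_i=\Psi_i$ on $\Sigma$ and $\int_\Sigma\Psi_i\,\partial_s(H_j-\Psi_j)\dd\sigma=O(a)$. Here $f_{il}$ is a trigonometric polynomial of degree at most $l$, and
\begin{equation}\label{e:f}
f_{il}=O\big(a^{\max(l,k_i)+1/2}\big),\qquad f_{ik_i}=(2a)^{k_i+1/2}\big(\widehat P_i+O(a)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $x_c=(0,0,z_c)$. On $\Sigma$ we have $(X-x_c)\cdot(X-x_c)=\e^2$. Write $\psi_i$ as a sum of harmonic polynomials multiplied by powers of $(x-x_c)\cdot(x-x_c)$, and replace this factor by $\e^2$. This produces a harmonic polynomial $\tilde\psi_i$ which agrees with $\psi_i$ on $X(\Sigma)$ and whose coefficients are polynomials in $(z_c,\e)$. By homogeneity, its part of degree $j$ is $O(a^{(k_i-j)_+})$, and its part of degree $k_i$ is $P_i+O(a)$. We put $H_i=J^{1/2}\tilde\psi_i(X)$.

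For real $\eta$, the integral in the statement equals $-\int_{\partial B^\eta}\psi_i\,\partial_\nu(\tilde\psi_j-\psi_j)\dd S$, with $\nu$ the outer normal of $B^\eta$. This is a polynomial in $(z_c,\e)$ divisible by $\e$. By analytic continuation the integral is $O(a)$ for our $\eta$.

For $s>0$ let $\tilde x=(e^{-s}\sin\vartheta\,e_\varphi,\,1-e^{-s}\cos\vartheta)$, and let $\mathbf n=(0,0,1)$. Then
\[
J=2ae^{-s}|\tilde x|^{-2},\qquad X=2a\big(\tilde x/|\tilde x|^2-\mathbf n/2\big).
\]
Let $P$ be harmonic and homogeneous of degree $j$, and write $P(x-\mathbf n/2)=\sum_{l\le j}P^{(l)}(x)$ in homogeneous parts, so that $P^{(j)}=P$. By \eqref{e:hob},
\[
J^{1/2}P(X)=(2a)^{j+1/2}e^{-s/2}\sum_{l\le j}\frac{P^{(l)}(\tilde x)}{|\tilde x|^{2l+1}}=(2a)^{j+1/2}\sum_{l\le j}\fint\widehat{P^{(l)}}(\omega)\,G_l(s,Z_\omega)\dd\omega .
\]
This extends to complex $s$. Applying it to the homogeneous parts of $\tilde\psi_i$ proves the lemma.
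\end{proof}

Suppose that $\ell\ge1$, $\re s\ge\ell\delta$ and $|Z|\le1$, and put $d=\ell\delta+|e^{\ii\im s}-Z|$. Then $a\lesssim|1-e^{-s}Z|\le2$ and $|1-e^{-s}Z|\gtrsim d/(1+\ell\delta)$. The factor $e^{-s/2}$ absorbs any power of $1+\ell\delta$. So \eqref{e:f} yields, for the derivatives in $(s,Z)$ of order $j\le2$,
\begin{equation}\label{e:F}
|\partial^jF_i|\lesssim a^{k_i+1/2}d^{-k_i-1-j}.
\end{equation}

\subsection{The corrector}
We first describe $\partial\Omega$ in the cylinder. Let $\chi_0$ be a cut-off function equal to $1$ near $0$ and supported where $\Omega$ is the epigraph of $g$. Put $\tilde z=z-\chi_0(x)(z-g(y))$, and define $\varpi$ on $\overline{\C_0}$ by
\[
\tanh\varpi=\frac{2a\tilde z}{|x|^2+a^2}.
\]
By \eqref{e:bis}, $\varpi=s$ on $\partial\mathcal O$. We claim that
\begin{equation}\label{e:pi}
\Big|\varpi-a\kappa(\varphi)\frac{1+\cos\vartheta}2\Big|\lesssim\frac{a\delta}{\delta+\vartheta},\qquad|\nabla\varpi|\lesssim\frac\delta{\delta+\vartheta},
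\end{equation}
where $\nabla$ is the gradient on the cylinder. Indeed, on $\C_0$ we have $|x|\lesssim a/(a+\vartheta)\le\delta/(\delta+\vartheta)$. Moreover $\tilde z=\frac12\kappa(\varphi)|y|^2+O(|x|^3)$, and
\[
\frac{|y|^2}{|x|^2+a^2}=\frac{1+\cos\vartheta}2\cdot\frac{1-\cos\vartheta}{(\cosh s-\cos\vartheta)\cosh s}=\frac{1+\cos\vartheta}2+O\Big(\frac{\delta^2}{(\delta+\vartheta)^2}\Big).
\]
This gives the first bound. The second follows from $|\nabla\varpi|=J|\nabla_x\varpi|\lesssim|x|$.

We now use the method of successive reflections. The $\ell$-th reflected field is concentrated where $Z_\omega$ is close to $e^{2\ii\ell\theta}$, and we reflect it at the height that the boundary has there. Accordingly we set
\[
\beta_\ell(\omega)=a\kappa(\omega)\frac{1+\cos2\ell\theta}2,\qquad t_0=0,\qquad t_\ell(\omega)=t_{\ell-1}(\omega)+2\eta-2\beta_\ell(\omega),
\]
and, for $\ell\ge1$,
\begin{align*}
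Y_{i\ell}(s,\sigma)&=\fint\big[F_i(t_\ell+2\beta_\ell-s,Z_\omega,\omega)-F_i(t_\ell+s,Z_\omega,\omega)\big]\dd\omega,\\
\Lambda_{i\ell}&=(1-\chi)\,Y_{i\ell}(\varpi,\sigma).
\end{align*}
The function $\Lambda_{i\ell}$ is supported in $\C_0$. We have $\re t_\ell=4\ell\delta+O(\ell a)$ and $\im t_\ell=2\ell\theta$. So the first argument of $F_i$ always has real part at least $\ell\delta$, and \eqref{e:F} applies. In particular we may define
\[
Y_i=\sum_{\ell\ge1}Y_{i\ell},\qquad\Lambda_i=\sum_{\ell\ge1}\Lambda_{i\ell},\qquad V_i=Y_i-\Lambda_i .
\]
The function $V_i$ is Lipschitz and vanishes on $\partial\mathcal O$, so $V_i\in\HH_*$. On $\Sigma$ the series for $Y_i$ telescopes, and $V_i=Y_i=H_i=\Psi_i$ there. Since $\mathcal LY_i=0$,
\begin{equation}\label{e:greenY}
\fe(Y_i,W)=\int_\Sigma W\partial_sY_i\dd\sigma\qquad\text{for all }W\in\HH_* .
\end{equation}

We call $\ell$ \emph{resonant} if $b$ divides $\ell$. Otherwise $|\sin2\ell\theta|\ge1/b$, because $b$ is odd. The superscripts $\res$ and $\non$ denote sums over resonant and non-resonant $\ell$.

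\begin{lemma}\label{l:V}
We have $\|V_i\|_\fe\lesssim\delta^{-1}$ and
\[
\|V_i\|_\fm+\|\Lambda_i\|_\fe\lesssim R^{k_i+1/2}b^{-1/3},\qquad|\fe(\Lambda_i,V_j)|\lesssim R^{k_i+k_j+1}b^{-1/3}.
\]
\end{lemma}

\begin{proof}
We drop the index $i$ and write $k=k_i$. The sums over $\ell$ below converge because $k\ge1$.

\smallskip\noindent\textbf{Step 1: pointwise bounds.}
By \eqref{e:F}, on $\C$,
\begin{equation}\label{e:pt1}
|Y_\ell|+|\Lambda_\ell|\lesssim a^{k+1/2}\sum_\pm\I_{k+1}(\ell\delta,2\ell\theta\pm\im s).
\end{equation}
The gradient of $Y_\ell$ satisfies the same bound with $\I_{k+2}$. Summing over $\ell$ gives $|Y|+|\nabla Y|\lesssim\delta^{-3/2}$, and hence $\|Y\|_\fe\lesssim\delta^{-1}$.

On $\C_0$ put $d_\ell=\ell\delta+|e^{2\ii\ell\theta}-Z_\omega|\ge\delta$. The integrand defining $Y_\ell$ vanishes identically in $Z$ when $s=\beta_\ell(\omega)$. The mean value theorem and \eqref{e:F} then give, on $\C_0$,
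\begin{align}
|Y_\ell|+|\nabla Y_\ell|&\lesssim a^{k+1/2}\fint d_\ell^{-k-2}\dd\omega,\label{e:pt2}\\
|\Lambda_\ell|+|\nabla\Lambda_\ell|&\lesssim a^{k+1/2}\fint E_\ell\,d_\ell^{-k-2}\dd\omega,\qquad E_\ell:=\frac{|\varpi-\beta_\ell|}\delta+|\nabla\varpi| .\label{e:pt3}
\end{align}
By \eqref{e:pi}, $E_\ell\lesssim1$. For non-resonant $\ell$ we also have
\begin{equation}\label{e:E}
E_\ell\lesssim b\,d_\ell^{1/2}.
\end{equation}
This is clear if $d_\ell\ge1/(2b)$. Otherwise \eqref{e:near} gives $\vartheta\ge1/(2b)$ and $|\kappa(\varphi)-\kappa(\omega)|\lesssim b\,d_\ell^{1/2}$. Since also $|\cos\vartheta-\cos2\ell\theta|\le d_\ell$, the bound \eqref{e:E} follows from \eqref{e:pi}.

\smallskip\noindent\textbf{Step 2: energy on $\C_0$.}
Let $\|\cdot\|_0$ be the part of $\|\cdot\|_\fe$ coming from $\C_0$, a set contained in a slab of width $2\delta$. For resonant $\ell$, Lemma \ref{l:int}(c) gives
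\[
\|Y_\ell\|_0+\|\Lambda_\ell\|_0\lesssim\delta^{1/2}a^{k+1/2}(\ell\delta)^{-k-1}L^{1/2}=\rho^{k+1/2}\ell^{-k-1}L^{1/2}.
\]
For non-resonant $\ell$, Lemma \ref{l:int}(b) and \eqref{e:E} give $\|Y_\ell\|_0\lesssim b\,\ell^{-k-1}$ and $\|\Lambda_\ell\|_0\lesssim b^2\delta^{1/2}\ell^{-k-1/2}$. Therefore
\begin{equation}\label{e:en}
\|Y^\res\|_0+\|\Lambda^\res\|_0\lesssim R^{k+1/2}(L/b)^{1/2},\qquad\|Y^\non\|_0\lesssim b,\qquad\|\Lambda^\non\|_0\lesssim b^2\delta^{1/2}.
\end{equation}
With \eqref{e:negl}, this proves the bounds for $\|\Lambda\|_\fe$ and $\|V\|_\fe$.

\smallskip\noindent\textbf{Step 3: separation.}
Let $\mathcal A=\{\im s+\vartheta\le1/(4b)\}\subset\C$. The quantity $|e^{\ii(2\ell\theta\pm\im s)}-Z_\omega|$ is $\gtrsim b^{-2}$ in two situations: on $\mathcal A$ for non-resonant $\ell$, and on $\C_0\setminus\mathcal A$ for resonant $\ell$. For $p\in\{k+1,k+2\}$,
\[
a^{k+1/2}\sum_{\ell\ge1}(b^{-2}+\ell\delta)^{-p}\lesssim b^{2k+2}\delta^{1/2}.
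\]
So the following functions are pointwise $O(b^{2K+2}\delta^{1/2})$:
\begin{itemize}
\item $Y^\non$, $\nabla Y^\non$ and $\Lambda^\non$ on $\mathcal A$;
\item $\Lambda^\res$ and $\nabla\Lambda^\res$ on $\C_0\setminus\mathcal A$.
\end{itemize}
Together with \eqref{e:en} and \eqref{e:negl}, this shows that $\fe(\Lambda_i^\res,Y_j^\non)$ is negligible. By \eqref{e:en}, so is every term of $\fe(\Lambda_i,V_j)$ that contains $\Lambda_i^\non$ or $\Lambda_j^\non$. The remaining terms are $O(R^{k_i+k_j+1}L/b)$. This proves the last bound of the lemma.

\smallskip\noindent\textbf{Step 4: mass.}
By \eqref{e:pt1} and \eqref{e:vol},
\[
\|V^\res\|_\fm\lesssim a^{1/2}\sum_{r\ge1}a^{k+1/2}(rb\delta)^{-k-1}\lesssim R^{k+1}.
\]
The contribution of $\mathcal A$ to $\|V^\non\|_\fm$ is negligible, by Step 3 and \eqref{e:vol}. Outside $\mathcal A$ we have $|J|\lesssim b$. By Lemma \ref{l:int}(a), the contribution of this region is at most a constant times
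\[
b\sum_{\ell\ge1}a^{k+1/2}(\ell\delta)^{-k-1/4}\lesssim b\,\delta^{1/4},
\]
which is also negligible.
\end{proof}

\subsection{The leading term}
The model matrix appears as a Wronskian on $\Sigma$.

\begin{lemma}\label{l:pair}
We have
\[
C_{ij}:=\int_\Sigma\big(H_j\,\partial_sY_i-Y_i\,\partial_sH_j\big)\dd\sigma=R^{k_i+k_j+1}\big(M_{ij}(\rho)+O(R)\big).
\]
\end{lemma}

\begin{proof}
In this proof $n$ denotes the degree of a spherical harmonic. The terms $F_i(t_\ell+s,\cdot)$ depend on $s$ in the same way as $H_j$, degree by degree, so they do not contribute.

For the other terms we use two identities:
\begin{align*}
\int_{\Sp}Z_\omega^nZ_{\omega'}^n\dd\sigma&=\frac{4\pi\,n!}{(2n+1)!!}\big(1-\cos(\omega-\omega')\big)^n,\\
\fint(1-\cos\omega)^ne^{\ii\nu\omega}\dd\omega&=\frac{(-1)^\nu}{2^n}\binom{2n}{n+\nu}.
\end{align*}
The first is Wick's formula for the null vectors $(\ii e_\omega,1)$ and $(\ii e_{\omega'},1)$. Write $f_{jl'}(\omega)=\sum_{|\nu|\le l'}f_{jl'\nu}e^{\ii\nu\omega}$ and $T_\ell=t_\ell+2\beta_\ell$. The Wronskian produces a factor $2n+1$ in degree $n$, and we obtain
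\[
C_{ij}=4\pi\sum_{\ell\ge1}\sum_{l,l'}\sum_{|\nu|\le l'}\fint f_{il}(\omega)\,f_{jl'\nu}\,e^{\ii\nu(\omega+\pi)}\,S_{ll'\nu}\big(T_\ell(\omega)\big)\dd\omega .
\]
Here $S_{ll'\nu}(T)=\sum_{n\ge0}\Pi(n)e^{-(n+\frac12)T}$ and
\[
\Pi(n)=\frac{(n+l)!}{n!}\cdot\frac{(n+l')!}{(n+|\nu|)!}\cdot n(n-1)\cdots(n-|\nu|+1).
\]
This is a monic polynomial of degree $l+l'$. Hence $S=S_{ll'\nu}$ is $4\pi\ii$-periodic and satisfies
\[
|S(T)|\lesssim e^{-\re T/2}|1-e^{-T}|^{-l-l'-1}\quad(\re T>0),\qquad S(T)=\frac{(l+l')!}{T^{l+l'+1}}+O(T^{-l-l'})\quad(T>0).
\]

Put $p=k_i+k_j\ge2$. For non-resonant $\ell$ we have $|S(T_\ell)|\lesssim e^{-\ell\delta}b^{l+l'+1}$. By \eqref{e:f}, these terms add up to $O(\delta^{-1}(ab)^{p+1})$, which is negligible.

Now let $\ell=rb$. Since $\sum_{\ell'=1}^b\cos2\ell'\theta=0$ and $2b\theta\in4\pi\mathbb Z$, the number $T_\ell$ is congruent modulo $4\pi\ii$ to a real number
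\[
T=rb\delta\big(4-\rho\kappa(\omega)\big)+O(a).
\]
In particular $a/T\lesssim R/r$. We distinguish three kinds of terms.
\begin{itemize}
\item If $l>k_i$ or $l'>k_j$, the term is $O((R/r)^{p+2})$.
\item If $l\le k_i$, $l'\le k_j$ and $l+l'<p$, the term is $O(a^{p+1}T^{-p})=O(a(R/r)^p)$.
\item For $(l,l')=(k_i,k_j)$, the sum over $\nu$ equals, up to errors of the two preceding sizes,
\[
4\pi\,p!\,\Big(\frac Rr\Big)^{p+1}\fint\frac{\widehat P_i(\omega)\widehat P_j(\omega+\pi)}{(2-\rho\kappa(\omega)/2)^{p+1}}\dd\omega .
\]
\end{itemize}
Since $a\le R^2$, summing over $r$ and using \eqref{e:M} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:complex}]
Let $\Phi_i=\Psi_i-V_i\in\HH$. By Lemmas \ref{l:Psi} and \ref{l:V}, both $\fm(\Psi_i,\Phi_j)$ and $\fm(\Phi_i,\Phi_j)$ equal $\mathrm{Id}_{ij}+O(R)$. In particular $\HH=\operatorname{span}\{\Phi_i\}\oplus\HH'$.

For $W\in\HH'$ and $\mu\in\overline\D$, the definition of $\HH'$ and \eqref{e:greenY} give
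\[
\fq_\mu(\Phi_i,W)=\fq_\lambda(\Psi_i,W)+\fe(\Lambda_i,W)+\mu\,\fm(V_i,W).
\]
By \eqref{e:green} and Lemmas \ref{l:mass} and \ref{l:V}, it follows that
\begin{equation}\label{e:off}
|\fq_\mu(\Phi_i,W)|\lesssim R^{k_i+1/2}b^{-1/3}\|W\|_\fe .
\end{equation}
Next, by \eqref{e:green} and \eqref{e:greenY},
\begin{align*}
\fq_\lambda(\Phi_i,\Phi_j)&=\fq_\lambda(\Psi_i,\Phi_j)-\fq_\lambda(\Psi_j,V_i)+\fq_\lambda(V_i,V_j)\\
&=\int_\Sigma\big(H_j\,\partial_sY_i-Y_i\,\partial_s\Psi_j\big)\dd\sigma-\fe(\Lambda_i,V_j)-\lambda\,\fm(V_i,V_j)+O(\delta).
\end{align*}
By Lemma \ref{l:data}, the integral equals $C_{ij}+O(a)$. Lemmas \ref{l:V} and \ref{l:pair} then give
\[
\fq_\lambda(\Phi_i,\Phi_j)=R^{k_i+k_j+1}\big(M_{ij}(\rho)+O(b^{-1/3})\big).
\]
We eliminate the component in $\HH'$ by Lemma \ref{l:inv}, and we estimate its contribution by \eqref{e:off}. Thus $\mu\in\D$ is an $\ii$-eigenvalue if and only if $\det\mathcal S(\mu)=0$, where $\mathcal S$ is holomorphic and
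\[
\mathcal S_{ij}(\mu)=(\lambda-\mu)\big(\mathrm{Id}_{ij}+O(R)\big)+R^{k_i+k_j+1}\big(M_{ij}(\rho)+O(b^{-1/3})\big).
\]

Fix $k\in\{k_1,\dots,k_m\}$ and put $\mu=\lambda+R^{2k+1}v$, with $v$ in a bounded set. Divide the $i$-th row and the $i$-th column of $\mathcal S$ by $R^{\min(k_i,k)+1/2}$. The determinant becomes
\[
\det\big(M_{ij}(\rho)\big)_{k_i,k_j<k}\cdot\det\big(M^k(\rho)-v\big)\cdot(-v)^{\#\{i\,:\,k_i>k\}}+O(b^{-1/3}).
\]
Consider the circles of radius $c\rho^A/3$ around the eigenvalues of $M^k(\rho)$. By Lemma \ref{l:model} they bound disjoint discs, and on them the main term has modulus $\gtrsim\rho^{Am}$. Our choice of $b$ gives $b^{-1/3}=o(\rho^{Am})$. By Rouch\'e's theorem, each disc contains a zero.

We have found $\#\{i:k_i=k\}$ distinct $\ii$-eigenvalues at distance comparable to $R^{2k+1}$ from $\lambda$. Different values of $k$ give different orders of magnitude, so there are $m$ distinct $\ii$-eigenvalues in all.
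\end{proof}

\section{Splitting of multiple eigenvalues}\label{s:split}

\noindent
For every $k$, we have $\lambda_k(\Omega^x_\e)\to\lambda_k(\Omega)$ as $\e\to0$, uniformly in $x$. The lower bound is domain monotonicity. For the upper bound, one multiplies the first $k$ eigenfunctions, which are bounded, by a cut-off function that vanishes on $B_\e(x)$ and equals $1$ outside $B_{2\e}(x)$. We can therefore fix $\e_0>0$ such that, for $\e<\e_0$, the eigenvalues of $\Omega_\e^x$ in $\overline\D$ are exactly those listed in \eqref{e:simple}, and they lie in $\D$.

\begin{proof}[Proof of Proposition \ref{p:one}]
Fix $\rho<\e_0$ so small that Lemma \ref{l:circle} and Proposition \ref{p:complex} apply. For $\zeta$ in a complex neighborhood of the segment $[0,\ii]$, the forms $\fe$ and $\fm$ are holomorphic in $\zeta$, the first is coercive on $\HH$, and the second is compact. The $\zeta$-eigenvalues are the reciprocals of the nonzero eigenvalues of the compact operator $\fe^{-1}\fm$. By Lemma \ref{l:circle}, we may shrink the neighborhood so that none of them lies on $\partial\D$.

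The corresponding Riesz projection is holomorphic in $\zeta$. Its rank is constant, and at $\zeta=0$ it equals $m$, because the hole $B^{2\delta}$ has radius less than $\rho$. So the $\zeta$-eigenvalues in $\D$ are the roots of a monic polynomial of degree $m$ with holomorphic coefficients \cite[Chapter VII]{Kato}.

By Proposition \ref{p:complex}, the discriminant of this polynomial is nonzero at $\zeta=\ii$. It is therefore nonzero for some real $\zeta$ arbitrarily close to $0$. For such $\zeta$, the ball $B^{2\delta+\zeta\theta}$ is a real hole of radius less than $\rho$ for which \eqref{e:simple} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:split}]
On the connected open set $\{(x,\e):0<\e<\min(\e_0,\dist(x,\partial\Omega))\}$ consider
\[
\mathcal D(x,\e)=\prod_{n\le i<j<n+m}\big(\lambda_i(\Omega_\e^x)-\lambda_j(\Omega^x_\e)\big)^2 .
\]
Locally, the domains $\Omega_\e^x$ are images of a fixed domain under diffeomorphisms that depend affinely on $(x,\e)$. Hence $\mathcal D$ is real analytic \cite[Chapter VII]{Kato}. By Proposition \ref{p:one}, it does not vanish identically.

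Let $\Gamma_\lambda=\{x:\mathcal D(x,\cdot)\equiv0\}$. Locally, this set is the intersection over small $\e$ of the zero sets of $\mathcal D(\cdot,\e)$, and one of these functions is not identically zero. The zero set of a nontrivial analytic function on a ball of $\R^3$ has Hausdorff dimension at most $2$ \cite{Mit}. So $\Gamma_\lambda$ is relatively closed and has dimension at most $2$.

If $x\notin\Gamma_\lambda$, then \eqref{e:simple} holds for some arbitrarily small $\e$. It remains to show that the number of distinct eigenvalues of $\Omega_\e^x$ in $\D$ is constant for small $\e>0$.

In polar coordinates around $x$, the radial solutions of $-\Delta u=\mu u$ for spherical harmonics of degree $l$ are
\[
f_l(r)=r^l\,{}_0F_1\big(l+\tfrac32;-\tfrac14\mu r^2\big),\qquad g_l(r)=r^{-l-1}\,{}_0F_1\big(\tfrac12-l;-\tfrac14\mu r^2\big).
\]
Fix a small $r_1>0$. For $|r|\le r_1$ the two hypergeometric factors are $1+O(r_1^2)$, and their images under $r\partial_r$ are $O(r_1^2)$, uniformly in $l$ and $\mu\in\D$. The solution vanishing at $r=\e$ is
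\[
f_l-\frac{f_l(\e)}{g_l(\e)}\,g_l,
\]
and the quotient is holomorphic in $(\e,\mu)$ and $O(|\e|^{2l+1})$. Thus the Dirichlet-to-Neumann map of the annulus $\{\e<r<r_1\}$, on its outer sphere, extends holomorphically to $|\e|<r_1/4$ and $\mu\in\D$. It differs from the harmonic Dirichlet-to-Neumann map of the ball by an operator bounded on $L^2$.

The eigenvalue problem is therefore equivalent to a holomorphic Fredholm family of index zero on $\Omega\setminus\overline{B_{r_1}(x)}$. For $\e=0$ this family is invertible except at $\mu=\lambda$. By a finite-dimensional reduction at $(0,\lambda)$ and the Weierstrass preparation theorem, the eigenvalues near $\lambda$ are the roots of a monic polynomial whose coefficients are holomorphic at $\e=0$. Such a polynomial has a constant number of distinct roots for small $\e\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Let $\Gamma$ be the union of the sets $\Gamma_\lambda$ over all eigenvalues of $\Omega$, and let $x\notin\Gamma$. Suppose that $\Omega_\e^x$ has a multiple eigenvalue for uncountably many $\e$. Then there are $E>0$ and $0<\e'<\e''<\dist(x,\partial\Omega)$ such that, for uncountably many $\e\in(\e',\e'')$, there is a multiple eigenvalue below $E$. By Theorem \ref{t:split} we may decrease $\e'$ so that all eigenvalues of $\Omega^x_{\e'}$ below $E$ are simple.

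Using radial diffeomorphisms, Rellich--Kato theory \cite[Chapter VII]{Kato} represents the eigenvalues on $[\e',\e'']$, with multiplicity, by countably many analytic branches. On a one-sided neighborhood of any point, a branch agrees with one of the functions $\lambda_k(\Omega_\e^x)$. So each branch is non-decreasing.

Two of the branches must take a common value below $E$ at uncountably many points, and hence they coincide identically. By monotonicity they give a multiple eigenvalue of $\Omega_{\e'}^x$ below $E$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ball}]
A compact connected surface all of whose points are umbilic is a sphere. So (i) implies (H), and (ii) follows from Theorem \ref{t:all} and Fubini's theorem. Clearly (ii) implies (iii).

If $\Omega$ is a ball, then $\Omega^x_\e$ is invariant under the rotations about some axis. If its spectrum were simple, every eigenfunction would be invariant under these rotations, which contradicts completeness. Hence (iii) implies (i).
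\end{proof}

\end{document}
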